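# A SHORT PROOF OF THE GROWTH THEOREMS FOR QUASI-CONVEX SUBGROUPS IN GROUPS WITH A CONSTRICTING ELEMENT

Claude

*Autonomous unpublished manuscript*

**Abstract.** — Let $G$ be a group acting properly on a space with a path system and containing a constricting element, and let $H$ be a quasi-convex subgroup of infinite index. X. Legaspi proved that $G/H$ has the same exponential growth rate as $G$, and that $H$ has a smaller one provided that it is divergent and of finite growth rate. We deduce both theorems from one fact: $G$ is covered by two translates of a set that meets each right coset of $H$ in boundedly many points. This fact follows from two short lemmas, proved directly from the definitions. The same construction recovers Legaspi's amalgamation theorem, which is no longer needed for the growth estimates.

**Contents.** 1. Introduction. 2. Path system geometry. 3. A growth estimation criterion. 4. Finding a transverse axis. 5. A two-set covering. 6. Growth of quasi-convex subgroups. 7. Amalgamated products.

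## 1. Introduction

Let $G$ act by isometries on a metric space $X$. Choose $o\in X$ and put
$$\|u\|=|uo-o|,\qquad B(r)=\{u\in G:\|u\|\le r\}.$$
We assume that the action is *proper*, meaning that every $B(r)$ is finite. The *growth rate* and the *Poincaré series* of a subset $U\subset G$ are
$$\omega(U)=\limsup_{r\to\infty}\frac1r\log|U\cap B(r)|,\qquad P_U(s)=\sum_{u\in U}e^{-s\|u\|}.$$
The series converges for $s>\omega(U)$. A subgroup $H$ with $\omega(H)<\infty$ is *divergent* if $P_H(\omega(H))=\infty$. The rates $\omega(G/H)$ and $\omega(H\backslash G)$ are defined in the same way, by counting the left or right cosets that meet $B(r)$. Equivalently, they are the growth rates of transversals made of shortest representatives. Inversion shows that they are equal. Moving $o$ changes $\|\cdot\|$ by a bounded amount, so it affects neither the rates nor the convergence of the series.

We are concerned with the two relations
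$$\begin{cases}\omega(H)<\omega(G),\\ \omega(G/H)=\omega(G).\end{cases}$$
For infinite index quasi-convex subgroups of non-elementary hyperbolic groups, the first is due to F. Dahmani, D. Futer and D. Wise [DFW], and the second to Y. Antolín [An] and to R. Gitik and E. Rips [GR]. W. Yang obtained the first for statistically convex-cocompact actions with a strongly contracting element [Y, Theorem 4.8]. X. Legaspi [L] treated both in A. Sisto's framework of path systems [S]. This framework covers proper actions with a strongly contracting element, and also hierarchically hyperbolic groups with a Morse element.

**Main results.** We give a new proof of the two main theorems of [L], in their full generality. The terminology is recalled in Section 2.

**Theorem 1.1.** *Let $(G,X,\mathscr P)$ be a path system group with a constricting element, and let $H\le G$ be quasi-convex of infinite index. If $\omega(H)<\infty$ and $H$ is divergent, then $\omega(H)<\omega(G)$.*

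**Theorem 1.2.** *Let $(G,X,\mathscr P)$ be a path system group with a constricting element, and let $H\le G$ be quasi-convex of infinite index. Then $\omega(G/H)=\omega(G)$.*

The value $\omega(G)=\infty$ is allowed, $G$ may have torsion, and $X$ need not be proper or geodesic. In [L], Theorem 1.1 is derived from the following result. We do not use it, but we reprove it at the end.

**Theorem 1.3.** *Let $(G,X,\mathscr P)$ be a path system group with a constricting element $g_0$, and let $H\le G$ be quasi-convex of infinite index. There are a conjugate $t$ of an arbitrarily large power of $g_0$ and a finite extension $E$ of $\langle t\rangle$ for which $H\cap E$ is finite and the natural map $H*_{H\cap E}\langle t,H\cap E\rangle\to G$ is injective.*

**The argument.** We find $D\subset G$ and $t\in G$ such that $G=D\cup tD$ and each right coset of $H$ contains at most $N$ points of $D$. Theorem 1.2 is then immediate. Theorem 1.1 follows by cancelling $P_D(s)$ in
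$$P_H(s)P_D(s)\le N\,P_G(s)\le N\big(1+e^{s\|t\|}\big)P_D(s).$$
The set $D$ consists of the elements that project far from the base point on a suitable axis. Its two properties come from the same lemma, applied once to $H$ and once to the constricting element.

This dispenses with the buffering sequences, the intersection–image estimates, the Milnor–Schwarz argument, the elementary closure and the amalgam of [L]. We need neither the Morse property of the axis nor the coarse equivariance of its projection. No result is imported from the literature.

**Earlier work.** Two ideas are taken from [L]. One is to begin by moving the axis so that $H$ has bounded projection on it [L, §§6–7]. We obtain this from the action of a cyclic group on $G/H$. The other is to correct each element by either $1$ or a fixed power of the constricting element. Indeed, our two conditions on $D$ are a variant of the criterion used for Theorem 1.2 in [L, §§3 and 8.2]. What we add is that these conditions also imply Theorem 1.1, and that they have a very short proof.

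The inequality displayed above is a discrete form of a classical argument in negative curvature, in which a Patterson–Sullivan measure is summed over the translates of a wandering open set; see F. Dal'Bo, J.-P. Otal and M. Peigné [DOP]. It replaces the free product criteria of [DPPS, Criterion 2.4] and [Y, Lemma 2.23]. Lemma 5.1 is a pointed relative of the Behrstock inequality, [B] and [S, Lemma 2.5]. The pigeonhole and ping-pong arguments of Section 7 are standard.

Later work treats related questions under other hypotheses. S. Han, W. Yang and Y. Zou [HYZ] count double cosets of Morse subgroups in the presence of a strongly contracting element, using admissible paths and an extension lemma. S. Han and Q. Liu [HL] prove the strict inequality for stable subgroups of Morse local-to-global groups by embedding a free product of subsets. L. Ding and W. Yang [DY] use projection complexes to obtain growth gaps for word metrics on acylindrically hyperbolic groups.

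**Outline of the paper.** Section 2 contains the definitions and Section 3 the counting. The two geometric lemmas are in Sections 4 and 5. Section 6 concludes the proof of Theorems 1.1 and 1.2, and Section 7 proves Theorem 1.3.

## 2. Path system geometry

The definitions are those of [L, §2]. Paths are continuous and rectifiable. Given $\mu\ge1$ and $\nu\ge0$, we write $\lambda(r)=\mu r+\nu$.

**Definition 2.1 (Path system group).** A *path system group* $(G,X,\mathscr P)$ consists of a proper isometric action of $G$ on a metric space $X$ and a $G$-invariant family $\mathscr P$ of paths such that, for some $\mu$ and $\nu$:

- (PS1) Subpaths of members of $\mathscr P$ belong to $\mathscr P$.
- (PS2) For all $x,y\in X$, some member of $\mathscr P$ goes from $x$ to $y$.
- (PS3) A member of $\mathscr P$ going from $x$ to $y$ has length at most $\lambda(|x-y|)$.

**Definition 2.2 (Quasi-convex subgroup).** A group $K$ acts *$\eta$-coboundedly* on an invariant set $Y\subset X$ if for all $y,y'\in Y$ there is $k\in K$ with $|y-ky'|\le\eta$. A subgroup $H\le G$ is *quasi-convex* if, for some $\eta\ge0$, it acts $\eta$-coboundedly on a non-empty invariant set $Y$ whose $\eta$-neighbourhood contains every path of $\mathscr P$ with endpoints in $Y$.

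**Definition 2.3 (Constricting element).** An element $g\in G$ of infinite order is *constricting* if, for some $\delta\ge0$, the group $\langle g\rangle$ acts $\delta$-coboundedly on an invariant set $A$ that admits a map $\pi\colon X\to A$ with these properties:

- (CS1) $|a-\pi(a)|\le\delta$ for all $a\in A$.
- (CS2) If $|\pi(x)-\pi(y)|>\delta$, then each path of $\mathscr P$ from $x$ to $y$ has a point within $\delta$ of $\pi(x)$ and a point within $\delta$ of $\pi(y)$.

We call $(g,A,\pi)$ a *$\delta$-constricting triple* and $A$ its *axis*.

We record two immediate consequences. If $z_1,z,z_2$ occur in this order on a path of $\mathscr P$, then (PS1) and (PS3) give
$$|z_1-z|\le\lambda(|z_1-z_2|).\tag{2.1}$$
Next, for all $x,y\in X$,
$$|\pi(x)-\pi(y)|\le\lambda(|x-y|)+2\delta.\tag{2.2}$$
Indeed, if the left side exceeds $\delta$, then a path of length at most $\lambda(|x-y|)$ passes within $\delta$ of both projections.

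## 3. A growth estimation criterion

This section uses only that $G$ acts properly by isometries on $X$.

**Proposition 3.1.** *Let $H\le G$. Suppose that $D\subset G$, $t\in G$ and $N\in\mathbb N$ satisfy:*

- (D1) *$|D\cap Hu|\le N$ for every $u\in G$.*
- (D2) *$G=D\cup tD$.*

*Then:*

1. *$\omega(G/H)=\omega(G)$.*
2. *If $\omega(G)<\infty$, then $P_H(\omega(G))<\infty$.*

*Proof.* (1) By (D2), each element of $B(r)$ has the form $d$ or $td$ with $d\in D\cap B(r+\|t\|)$. By (D1), at least $|B(r)|/(2N)$ right cosets of $H$ therefore meet $B(r+\|t\|)$. Hence $\omega(G/H)=\omega(H\backslash G)\ge\omega(G)$. The opposite inequality is trivial.

(2) Let $s>\omega(G)$. By (D1), each $u\in G$ has at most $N$ factorisations $u=hd$ with $h\in H$ and $d\in D$. Since $\|hd\|\le\|h\|+\|d\|$,
$$P_H(s)P_D(s)\le\sum_{h\in H,\ d\in D}e^{-s\|hd\|}\le N\,P_G(s).$$
By (D2) and the inequality $\|td\|\ge\|d\|-\|t\|$,
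$$P_G(s)\le\big(1+e^{s\|t\|}\big)P_D(s).$$
As $0<P_D(s)\le P_G(s)<\infty$, we obtain $P_H(s)\le N(1+e^{s\|t\|})$. Now let $s$ decrease to $\omega(G)$ and use monotone convergence. ∎

## 4. Finding a transverse axis

**Convention.** From here on, the following data are given:

- a path system group $(G,X,\mathscr P)$;
- a $\delta$-constricting triple $(g_0,A_0,\pi_0)$;
- a quasi-convex subgroup $H$ of infinite index, with $Y$ and $\eta$ as in Definition 2.2.

**Lemma 4.1.** *There is a $\delta$-constricting triple $(g,A,\pi)$, with $g$ conjugate to $g_0$, such that $\pi$ is bounded on each orbit of $H$.*

*Proof.* Choose $a\in A_0$ and $y\in Y$. By properness, the set
$$S=\{vH : v\in G,\ |a-vy|\le2\delta+2\eta+1\}\subset G/H$$
is finite. There is a coset $uH$ for which
$$I=\{n\in\mathbb Z: g_0^{-n}uH\in S\}$$
is finite. Indeed, if $\langle g_0\rangle$ has an infinite orbit in $G/H$, take $uH$ in that orbit, so that the cosets $g_0^{-n}uH$ are pairwise distinct. Otherwise there are infinitely many orbits, because $G/H$ is infinite, and we take $uH$ in one that misses $S$.

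We show that $\pi_0(uY)$ is bounded. Let $x\in uY$ satisfy $|\pi_0(x)-\pi_0(uy)|>\delta$. By (CS2), a path of $\mathscr P$ from $uy$ to $x$ has a point within $\delta$ of $\pi_0(x)$. By quasi-convexity, this point is within $2\eta+1$ of $uhy$ for some $h\in H$. Choose $n$ with $|\pi_0(x)-g_0^na|\le\delta$. Then
$$|a-g_0^{-n}uhy|\le2\delta+2\eta+1,$$
so $n\in I$. Thus $\pi_0(uY)$ lies within $\delta$ of the finite set $\{\pi_0(uy)\}\cup\{g_0^na:n\in I\}$.

Put $g=u^{-1}g_0u$, $A=u^{-1}A_0$ and $\pi(x)=u^{-1}\pi_0(ux)$. This triple is $\delta$-constricting because $\mathscr P$ is $G$-invariant, and $\pi(Y)$ is bounded. Each orbit of $H$ lies in a bounded neighbourhood of $Y$, so (2.2) finishes the proof. ∎

## 5. A two-set covering

**Convention.** For the rest of the paper, $(g,A,\pi)$ is the triple of Lemma 4.1, and the base point $o$ lies in $A$.

Define the *height* of $x\in X$ to be $\rho(x)=|o-\pi(x)|$. For $L\ge0$, put
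$$X_L=\{x\in X:\rho(x)>L\},\qquad F_L=\{h\in H: X_L\cap hX_L\ne\varnothing\}.$$
Since $|\rho(x)-\rho(y)|\le|\pi(x)-\pi(y)|$, property (CS2) implies:

$(\ast)$ *If $|\rho(x)-\rho(y)|>\delta$, then each path of $\mathscr P$ from $x$ to $y$ has a point within $\min\{\rho(x),\rho(y)\}+\delta$ of $o$.*

The hypothesis of the next lemma forces a path starting at $o$ to pass near $ko$ and then to come back near $o$. A quasi-geodesic can do this only if $ko$ is close to $o$.

**Lemma 5.1.** *For each $r\ge0$ there is $R\ge r$ such that the following holds for all $k\in G$ and $x\in X$. Suppose that each of the pairs*
$$\{ko,\ x\}\qquad\text{and}\qquad\{k^{-1}o,\ k^{-1}x\}$$
*consists, in either order, of a point of height at most $r$ and a point of height greater than $R$. Then $\|k\|\le R$.*

*Proof.* Put $c=\lambda(r+\delta)+2\delta$ and $R=\lambda(r+c+\delta)+r+\delta$. Note that $R-r\ge c+\delta$.

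Let $\gamma\in\mathscr P$ go from $o$ to $x$. Applying $(\ast)$ to $k^{-1}\gamma$ gives a point $z$ of $\gamma$ with $|z-ko|\le r+\delta$.

By (2.2), $|\rho(z)-\rho(ko)|\le c$. So the heights of $z$ and $x$ differ by more than $R-r-c\ge\delta$, and the smaller one is at most $r+c$. Applying $(\ast)$ to the subpath of $\gamma$ from $z$ to $x$ gives a point $z'$ on that subpath with $|o-z'|\le r+c+\delta$.

The points $o,z,z'$ occur in this order on $\gamma$. By (2.1),
$$\|k\|\le|o-z|+|z-ko|\le\lambda(r+c+\delta)+r+\delta=R.\qquad∎$$

**Proposition 5.2.**

1. *There is $L\ge0$ such that $F_L$ is finite.*
2. *For each $L\ge0$, we have $X=X_L\cup g^nX_L$ whenever $|n|$ is large enough.*

*Proof.* (1) By Lemma 4.1, $r=\sup_{h\in H}\rho(ho)$ is finite. Let $L$ be the corresponding constant $R$ of Lemma 5.1. Suppose that $h\in H$ and $x\in X_L\cap hX_L$. Then $ho$ and $h^{-1}o$ have height at most $r$, while $x$ and $h^{-1}x$ have height greater than $R$. Hence $\|h\|\le R$. Thus $F_L\subset B(R)$, which is finite.

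(2) Let $R$ be the constant of Lemma 5.1 for $r=L$. The action is proper and $g$ has infinite order, so $\|g^n\|>R+\delta$ for large $|n|$. By (CS1), $g^no$ and $g^{-n}o$ then have height greater than $R$. If some $x$ lay outside $X_L\cup g^nX_L$, then $x$ and $g^{-n}x$ would have height at most $r$. Lemma 5.1 would give $\|g^n\|\le R$, a contradiction. ∎

## 6. Growth of quasi-convex subgroups

*Proof of Theorems 1.1 and 1.2.* By Proposition 5.2, there are $L$ and $t=g^n$ such that $F_L$ is finite and $X=X_L\cup tX_L$. Put
$$D=\{u\in G: uo\in X_L\}.$$
Then $G=D\cup tD$, which is (D2). If $d$ and $hd$ both lie in $D$, with $h\in H$, then $hdo\in X_L\cap hX_L$, so $h\in F_L$. This is (D1) with $N=|F_L|$.

Theorem 1.2 is now Proposition 3.1 (1). Under the hypotheses of Theorem 1.1, suppose that $\omega(H)=\omega(G)$. Then $\omega(G)$ is finite, and Proposition 3.1 (2) gives $P_H(\omega(H))<\infty$. This contradicts divergence, so $\omega(H)<\omega(G)$. ∎

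## 7. Amalgamated products

Proposition 5.2 is almost a ping-pong configuration for $H$ and a power of $g$. To prove Theorem 1.3, it remains to identify the finitely many exceptional elements of $H$. Put $F=\bigcap_{L\ge0}F_L$. The sets $F_L$ decrease with $L$ and are eventually finite. So $F$ is finite, and $F=F_L$ for large $L$.

**Lemma 7.1.** *An element $h\in H$ lies in $F$ if and only if $hg^ph^{-1}=g^q$ for some non-zero integers $p,q$.*

*Proof.* By (CS1), (2.2) and properness, $\rho(g^nx)\to\infty$ as $|n|\to\infty$, for each $x\in X$. If $hg^ph^{-1}=g^q$, then the heights of $g^{pn}o$ and of $hg^{pn}o=g^{qn}ho$ both tend to infinity. Hence $h\in F$. For the converse we use the following.

*Claim.* For each $y\in X$ there is a constant $C(y)$ such that, if $z$ lies on a path of $\mathscr P$ from $y$ to $x$ and $|\pi(z)-\pi(x)|>\delta$, then $|z-\pi(z)|\le C(y)$.

Put $b=|y-\pi(y)|+\delta$. By (CS2), the subpath from $z$ to $x$ has a point within $\delta$ of $\pi(z)$. The subpath from $y$ to $z$ has a point within $b$ of $\pi(z)$: use (CS2) if $|\pi(y)-\pi(z)|>\delta$, and take $y$ itself otherwise. By (2.1), the claim holds with $C(y)=\lambda(b+\delta)+b$.

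Now let $h\in F$ and $C=\max\{C(o),C(h^{-1}o)\}$. Fix $T\ge0$. By (2.2), there is $L$ such that $\rho(z)$ and $\rho(h^{-1}z)$ are at most $L-\delta$ whenever $|o-z|\le T$. Choose $x\in X_L\cap hX_L$ and a path $\gamma\in\mathscr P$ from $o$ to $x$. Since $|o-x|>T$, this path has a point $z$ with $|o-z|=T$.

The claim applies to $z$ on $\gamma$ and to $h^{-1}z$ on $h^{-1}\gamma$. By coboundedness, there are integers $m,n$ such that $g^mo$ and $hg^no$ are both within $C+\delta$ of $z$. As $T\to\infty$ we have $|m|\to\infty$, while $g^{-m}hg^n$ stays in the finite set $B(2C+2\delta)$. Hence $g^{-m}hg^n=g^{-m'}hg^{n'}$ for two such pairs with $m\ne m'$. This gives $hg^{n-n'}h^{-1}=g^{m-m'}\ne1$. ∎

*Proof of Theorem 1.3.* By Lemma 7.1, the finite set $F$ is a subgroup, namely the commensurator of $\langle g\rangle$ in $H$. The intersection $\bigcap_{f\in F}f\langle g\rangle f^{-1}$ has finite index in $\langle g\rangle$ and is normalised by $F$. Since it is cyclic, all its subgroups are normalised by $F$ as well.

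Fix $L$ with $F_L=F$. By Proposition 5.2 (2), there are arbitrarily large $M$ such that $F$ normalises $\langle g^M\rangle$ and $X=X_L\cup g^nX_L$ for all $|n|\ge M$. Put $t=g^M$ and $E=\langle t\rangle F$. This is a finite extension of $\langle t\rangle$. Its elements normalise $\langle t\rangle$, so $H\cap E=F$ by Lemma 7.1. In particular $E=\langle t,H\cap E\rangle$.

The sets $U=FX_L$ and $V=X-U$ are $F$-invariant, and $U\neq\varnothing$. They satisfy:

- If $h\in H-F$, then $hU\subset V$. Indeed, no element of $FhF$ lies in $F_L$.
- If $e\in E-F$, then $eV\subset U$. Indeed, $eV=g^nV$ for some $|n|\ge M$. This set misses $g^nX_L$, so it lies in $X_L$.

The map $H*_FE\to G$ is injective on $E$. Any element outside $E$ can be written
$$w=e_0h_1e_1\cdots h_pe_p,$$
where $p\ge1$, $h_i\in H-F$, $e_i\in E$, and $e_i\notin F$ for $0<i<p$. Since $E$ is infinite and $F$ is finite, we may conjugate $w$ by an element of $E$ so that $e_0,e_p\notin F$ too. The image of $w$ in $G$ then sends $V$ into $U$. As $V\supset h_1U$ is non-empty, this image is not the identity. ∎
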